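\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remarks}{Remarks}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nb}{\bar n}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Bt}{\widetilde B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\vs}{\varsigma}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A fermion-mediated supersolid]{Emergence of a fermion-mediated supersolid in lattice Bose--Fermi mixtures}
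\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermion-mediated interactions have long been predicted to turn a Bose--Einstein condensate in an optical lattice into a supersolid. We prove that this happens in the Bose--Fermi--Hubbard model in every dimension $d\ge2$, for weakly attracting spin-$\frac12$ fermions and slow bosons at large filling. The Hamiltonian is translation invariant and has only on-site interactions. For every strength of the mediated coupling, and on an open set of the other parameters, the ground state has both checkerboard long-range order and an almost complete condensate. All parameters are fixed as the volume tends to infinity. Condensation follows from a second moment bound for an added world line, in which the fermions are treated exactly. Crystalline order follows from a Peierls argument carried out directly on the quantum ground state.
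\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a supersolid the particles form a Bose--Einstein condensate while their density breaks translation invariance. The two orders usually compete, since localizing particles destroys their phase coherence. In 2003, B\"uchler and Blatter \cite{BB} proposed to obtain both in a mixture of bosons and fermions in an optical lattice. At half filling the Fermi surface is nested, and the interaction that the fermions mediate between the bosons favors a checkerboard modulation of the condensate. This mean-field prediction was supported by later calculations \cite{TSH,OBL,Anders}. The mediated interaction has since been observed by DeSalvo et al.\ \cite{DeSalvo}, who name supersolids among its expected consequences.

C\'ardenas, Miller, Mitrouskas and Pavlovi\'c \cite{CMMP} derived a mediated pair potential from a many-body Hamiltonian, in a fixed box and in the limit of large Fermi momentum. They proved that it drives a transition from a stable condensate to collapse, and they raised the question of other stable phases.

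We show that on the lattice the mediated interaction produces a supersolid. The result concerns the full quantum Hamiltonian, at fixed couplings and in the thermodynamic limit.

\subsection{The model}
Let $\Lambda=(\Z/L\Z)^d$ with $d\ge2$ and $L\ge8$ even, and put $\eta_x=(-1)^{x_1+\dots+x_d}$. On the Fock space of spinless bosons $b_x$ and spin-$\frac12$ fermions $c_{x\sigma}$, write $n_x=b_x^*b_x$ and $m_x=\sum_\sigma c^*_{x\sigma}c_{x\sigma}$. The Bose--Fermi--Hubbard Hamiltonian is
\begin{equation}\label{H}
H=K+\frac{U_B}{2}\sum_x(n_x-\nb)^2+U\sum_x(n_x-\nb)(m_x-1)+H_F ,
\end{equation}
where
\[
K=-t\sum_{\langle xy\rangle}(b_x^*b_y+b_y^*b_x),\qquad
H_F=\sum_{x,y,\sigma}T_{xy}c^*_{x\sigma}c_{y\sigma}-\frac g2\sum_x(m_x-1)^2-\mu\sum_xm_x .
\]
Here $-T$ is the adjacency matrix of $\Lambda$, so the fermion hopping is the unit of energy. We take $t,U_B,g,\nb>0$, $U\ne0$ and $\mu\in\R$. Up to a constant, \eqref{H} is the usual grand canonical Hamiltonian, as in \cite{Anders}. The fermions attract each other on-site with strength $g$, and $\nb$ and $\mu$ parametrize the two chemical potentials. The relevant energy scales are
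\[
J=t\nb\qquad\text{and}\qquad\lambda=U^2/U_B ,
\]
the bosonic hopping energy per bond and the mediated coupling.

In each finite volume $H$ has compact resolvent. We denote its lowest eigenvalue by $E$ and put $\Ht=H-E$. Unless stated otherwise, $\langle\cdot\rangle$ is the zero temperature limit of the Gibbs state, that is, the equal mixture of all ground states.

The origin of the crystal is seen by freezing the bosons and setting $g=\mu=0$. The fermions then move in the potential $V_x=U(n_x-\nb)$, and the lowest energy is
\begin{equation}\label{F}
\cF(V)=\frac1{2\lambda}\sum_xV_x^2-\Tr|T+V| .
\end{equation}
The trace contains the mediated interaction to all orders. In infinite volume the minimizers are $V=\pm\Delta\eta$, where
\begin{equation}\label{gap}
\frac1\lambda=\int_{[-\pi,\pi]^d}\frac{1}{\sqrt{\epsilon(k)^2+\Delta^2}}\,\frac{dk}{(2\pi)^d},\qquad\epsilon(k)=-2\sum_j\cos k_j .
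\end{equation}
The integral diverges at $\Delta=0$, so there is a unique solution $\Delta\in(0,\lambda)$ for every $\lambda>0$. The problem is to show that this pattern survives when the bosons move, and that they nevertheless condense.

Each of the two orders has been studied separately. For fermions coupled to static variables, checkerboard order was proved by Kennedy and Lieb \cite{KL} and by Lebowitz and Macris \cite{LM}. Miyao \cite{Miyao1,Miyao2} treated Holstein--Hubbard models with quantum phonons. Condensation of hard-core bosons at half filling follows from reflection positivity \cite{KLS}. It persists in a weak staggered field \cite{ALSSY}, but there the modulation is imposed and not spontaneous. A recent preprint \cite{OAI} proves condensation for the dilute hard-sphere gas, using the positivity of its ground state wave function. Neither reflection positivity nor a positive wave function is available for \eqref{H}. We know of no earlier proof of either order in this model with both species mobile.

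\subsection{Main results}
Our hypotheses involve a small number $\alpha>0$. The first places the bosons at large filling and far from the Mott regime.

\begin{condition}\label{C1}
$U_B+|U|+U^2/g\le\alpha J$ and $J+\lambda\le\alpha\nb U_B$.
\end{condition}

Let $N=\sum_xn_x$, and let $\hat b=|\Lambda|^{-1/2}\sum_xb_x$ be the zero momentum mode. The first theorem says that the Fermi sea does not destroy the condensate, whatever the state of the fermions may be.

\begin{theorem}\label{thm1}
There are $\alpha_0,C>0$, depending only on $d\ge2$, such that the following holds. If Condition \ref{C1} is satisfied with $\alpha\le\alpha_0$, then for all $\mu$ and $L$
\[
\langle\hat b^*\hat b\rangle\ge(1-C\sqrt\alpha)\langle N\rangle,\qquad\big|\langle N\rangle-\nb|\Lambda|\big|\le C\alpha\nb|\Lambda| .
\]
\end{theorem}

For the crystal we ask in addition that the bosons be slow, and that the fermions be nearly free and close to half filling.

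\begin{condition}\label{C2}
$J+g+|\mu|\le\alpha$.
\end{condition}

The following is our main result.

\begin{theorem}\label{thm2}
Let $d\ge2$, $0<\lambda_-<\lambda_+$ and $\ve>0$. There are $\alpha>0$ and $L_0$ such that the following holds whenever $\lambda\in[\lambda_-,\lambda_+]$, Conditions \ref{C1} and \ref{C2} are satisfied, and $L\ge L_0$ is even.
\begin{enumerate}
\item The bosons are condensed: $\langle\hat b^*\hat b\rangle\ge(1-\ve)\langle N\rangle$.
\item Both species have checkerboard long-range order:
\[
\Big\langle\Big(\frac1{|\Lambda|}\sum_x\eta_xn_x\Big)^2\Big\rangle\ge(1-\ve)\frac{\Delta^2}{U^2},\qquad
\Big\langle\Big(\frac1{|\Lambda|}\sum_x\eta_xm_x\Big)^2\Big\rangle\ge(1-\ve)\frac{\Delta^2}{\lambda^2}.
\]
\item The crystal fills the system: there is a function $\vs_*\in\{\pm1\}$ of the boson occupation numbers such that
\[
\frac1{|\Lambda|}\sum_x\big\langle\,|U(n_x-\nb)-\vs_*\Delta\eta_x|\,\big\rangle\le\ve .
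\]
\end{enumerate}
Statements (2) and (3) hold in every ground state.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item The hypotheses contain an open set of parameters. Choose $\lambda$ arbitrarily, then $J,g,|\mu|$ small, then $|U|$ small with $U_B=U^2/\lambda$, and finally $\nb$ large with $t=J/\nb$. None of these choices depends on $L$.
\item Statements (1) and (3) exclude a coexistence of a crystal and a superfluid in different parts of the box.
\item The attraction $g$ may be arbitrarily small compared with $J$ and $\lambda$. It does not enter \eqref{gap}, and its sign is used only in the proof of condensation. The phase that we obtain is of the type found numerically, at unit filling, for slow bosons and attracting spin-$\frac12$ fermions in \cite{Anders}.
\item We do not treat positive temperature, fillings $\nb$ of order one, or $g=0$. In particular, condensation remains open for the spin-polarized fermions considered in \cite{BB}.
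\end{itemize}
\end{remarks}

\subsection{Emergence of the two orders}
To prove condensation, we add to the bosonic world lines one more line from $x$ to $y$. Along a fixed route this changes the weight by a factor exponential in the length. We therefore average over routes and bound a second moment, to which only the encounters of two independent routes contribute. This averaging goes back to Benjamini, Pemantle and Peres \cite{BPP}. It was applied to symmetry breaking in \cite{AMMSS,GS} and to Bose gases in \cite{OAI}.

The fermions give the world lines a weight that is nonlocal in space and time, and we have no decay estimates for it. We use instead that, for $g>0$, this weight is a Gaussian times a positive mixture of exponentials. As a result the second moment is exactly a sum of correlation functions of the original Hamiltonian, and these can be bounded by operator norms.

To prove crystalline order, we consider a state whose boson configuration contains a domain wall. We translate the domains of the wrong sign, as in Dobrushin's argument for lattice gases \cite{Dob}, and prepare the fermions anew near the wall. In blocks of side $\ell$ this gains an energy of order $\ell^{d-1}$ per block, and the gluing costs only a small fraction of the gain. The bulk of each domain is moved by an exact symmetry, so the gapless superfluid never has to be analyzed. An exponential localization argument in the spirit of Fr\"ohlich and Lieb \cite{FL} turns the energy gain into a Peierls bound.

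\smallskip\noindent\textbf{Organization of the proof.}
Section \ref{s2} introduces the world lines. Section \ref{s3} deduces the theorems from a two-point bound and a contour bound. These are proved in Section \ref{s5}, using the estimates of Section \ref{s4}. Section \ref{s6} contains two geometric lemmas.

\smallskip\noindent\textbf{Convention.}
Condition \ref{C1} is assumed throughout, with $\alpha$ sufficiently small. It implies $t\le\alpha U_B$ and $\nb\ge\alpha^{-2}$. Constants $c,C>0$ depend only on $d$ in the proof of Theorem \ref{thm1}, and on $d$ and $\lambda_\pm$ in the proof of Theorem \ref{thm2}. Constants $C_\ell$ may also depend on the block parameters $\theta,\ell$ introduced in Section \ref{s3}.

\section{World lines}\label{s2}

\subsection{Integrating out the fermions}
Write $H=K+h(n)$. For every $v\in\R^\Lambda$ this defines an operator $h(v)$ on the fermionic Fock space. For piecewise constant paths $v,v':[0,\beta)\to\R^\Lambda$ put
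\[
W(v)=\Tr_F\,\mathcal T\exp\Big(-\int_0^\beta h(v(\tau))\,d\tau\Big),\qquad(v,v')=\int_0^\beta\sum_xv_x(\tau)v'_x(\tau)\,d\tau ,
\]
where $\mathcal T$ denotes time ordering. The next lemma is based on the well-known absence of a sign problem for attracting spin-$\frac12$ fermions \cite{Hirsch}.

\begin{lemma}\label{pos}
We have $W\ge0$. With $u=U_B+U^2/g$, for finitely many paths $v,a_j$ and real numbers $\kappa_j$,
\[
\Big(\sum_j\kappa_jW(v-a_j)\Big)^2\le W(v)\sum_{j,k}\kappa_j\kappa_k\,e^{u(a_j,a_k)}\,W(v-a_j-a_k).
\]
\end{lemma}

\begin{proof}
Apply the Trotter formula with time step $s$. At each site and time step insert, with $q=m_x-1$ and $V=U(v_x-\nb)$,
\[
e^{s(gq^2/2-Vq)}=\sqrt{\frac{s}{2\pi g}}\int_\R e^{-s(\phi-V)^2/2g}\,e^{-s\phi q}\,d\phi .
\]
For fixed $\phi$ the two spin species decouple and have the same real trace. The fermionic trace is therefore nonnegative, and it does not depend on $v$. After expanding the squares and making an affine change of $\phi$, the Trotter approximation of $W$ takes the form
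\[
\int W_\phi(v)\,\pi(d\phi),\qquad W_\phi(v)=e^{-\frac u2(v,v)+(\phi,v)} .
\]
Here $\pi$ is a positive measure independent of $v$, and the scalar products are Riemann sums. We have
\[
W_\phi(v-a)W_\phi(v-a')=W_\phi(v)\,e^{u(a,a')}\,W_\phi(v-a-a').
\]
The Cauchy--Schwarz inequality in $L^2(\pi)$, applied to the functions $W_\phi(v)^{1/2}$ and $W_\phi(v)^{-1/2}\sum_j\kappa_jW_\phi(v-a_j)$, gives the claim for the approximation. Let $s\to0$.
\end{proof}

\subsection{The path representation}
Let $\beta=M\delta$, and call $[k\delta,(k+1)\delta)$ the slab $k$, for $k=0,\dots,M-1$. A \emph{segment} is a trajectory on $\Lambda$, defined on one slab, with finitely many nearest-neighbor jumps. On segments let $\mathfrak m$ be counting measure in the slab and in the sequence of sites, times $t\,d\tau$ for each of the ordered jump times.

A configuration $\omega$ is a finite multiset of segments. We integrate over configurations with $\Pi=\sum_{j\ge0}\mathfrak m^{\otimes j}/j!$. Directly from this definition one has the Mecke formula
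\begin{equation}\label{mecke}
\int\Pi(d\omega)\sum_{\xi_1,\dots,\xi_j\in\omega}F(\xi,\omega)=\int\Pi(d\omega)\int\mathfrak m^{\otimes j}(d\xi)\,F\Big(\xi,\omega+\sum_i\xi_i\Big).
\end{equation}
The sum is over distinct members of $\omega$, and repeated segments count as distinct members.

Let $n^\omega(\tau)$ be the occupation numbers of $\omega$ at time $\tau$. Let $n_k^+$ count the starting points of the segments in slab $k$, and $n_k^-$ the end points of those in slab $k-1$ (modulo $M$). We write $n!=\prod_xn_x!$.

Given a path $\zeta$, let $\cU_k$ be the time-ordered exponential of $-K-h(n-\zeta(\tau))$ over slab $k$. For bosonic operators $\mathcal A_k$ with nonnegative matrix elements in the occupation basis,
\begin{equation}\label{FK}
\Tr\big(\cU_{M-1}\mathcal A_{M-1}\cdots\cU_0\mathcal A_0\big)=\int\Pi(d\omega)\,W(n^\omega-\zeta)\prod_k\sqrt{n_k^+!\,n_k^-!}\;\langle n_k^+|\mathcal A_k|n_k^-\rangle .
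\end{equation}
To see this, expand $\cU_k$ in powers of $K$ in first quantization. The element $\langle n'|\cU_k|n\rangle$ is $(n!\,n'!)^{-1/2}$ times a sum, over permutations, of integrals over segments that join labelled starting points to labelled end points. The $\Pi$-integral with the same end points is this sum divided by $n!\,n'!$. By Lemma \ref{pos} the integrand in \eqref{FK} is nonnegative, so all sums and integrals may be interchanged.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s3}

\subsection{Proof of Theorem \ref{thm1}}
From now on we fix
\[
\delta=(\sqrt\alpha\,J)^{-1},\qquad R=dL .
\]
The following bound is proved in Section \ref{s51}.

\begin{proposition}\label{twopoint}
For all $x,y\in\Lambda$ we have $\langle b_y\,e^{-R\delta\Ht}\,b_x^*\rangle\ge(1-C\sqrt\alpha)\nb$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Sum over $x$ and $y$. Since $\Ht\ge0$ on the whole Fock space,
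\[
\langle\hat b^*\hat b\rangle+1=\langle\hat b\,\hat b^*\rangle\ge\langle\hat b\,e^{-R\delta\Ht}\,\hat b^*\rangle\ge(1-C\sqrt\alpha)\nb|\Lambda| .
\]
By \eqref{a1} below, $\langle(n_x-\nb)^2\rangle\le C\alpha\nb$. Both claims now follow from $\nb\ge\alpha^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{s32}
For large $L$, the finite volume version of \eqref{gap},
\begin{equation}\label{gapL}
|\Lambda|^{-1}\Tr(T^2+\Delta_L^2)^{-1/2}=1/\lambda ,
\end{equation}
has a unique solution $\Delta_L>0$. By convergence of Riemann sums, $\Delta_L\to\Delta$ uniformly on $[\lambda_-,\lambda_+]$. It suffices to prove the theorem with $\Delta_L$, which we denote by $\Delta$ from here on.

For $V\in\R^\Lambda$ choose signs $\vs_x=\pm1$ with $V_x=\eta_x\vs_x|V_x|$; by default, $\vs_x=1$ where $V_x=0$. For $A\subset\Lambda$ we measure the defects by
\[
\cD(V;A)=\sum_{x\in A}(|V_x|-\Delta)^2+\#\{\text{edges }xy\text{ in }A:\ \vs_x\ne\vs_y\}.
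\]
A boson configuration $n$ is identified with $V=U(n-\nb)$.

Let $\theta$ be small and $\ell\ge1/\theta$. Divide each coordinate circle into $L'$ intervals of length $\ell$ or $\ell+1$, and call their products \emph{blocks}. Two blocks \emph{touch} if their indices have sup-distance one in $(\Z/L'\Z)^d$. Let $\Bt$ be the union of $B$ and the blocks touching it. The block $B$ is \emph{good} if $\cD(V;\Bt)\le\theta\ell^{d-1}$, and \emph{bad} otherwise.

The relative isoperimetric inequality in a box states that a set $S\subset\Bt$ with $|S|\le|\Bt|/2$ is joined to $\Bt\setminus S$ by at least $c|S|^{(d-1)/d}$ edges. A good block therefore has a \emph{sign} $\sigma(B)$ with
\begin{equation}\label{minority}
\#\{x\in\Bt:\vs_x\ne\sigma(B)\}\le C\theta^{d/(d-1)}\ell^d .
\end{equation}
For small $\theta$, touching good blocks have the same sign.

A \emph{contour} is a pair $(\cC,s)$. Here $\cC$ is a nonempty set of blocks, and $s=\pm1$ is a function on the other blocks that takes equal values on touching blocks. Let $\partial\cC$ consist of the blocks outside $\cC$ that touch $\cC$. Let $\Omega(\cC,s)$ be the set of configurations for which all blocks of $\cC$ are bad and each $B\in\partial\cC$ is good with sign $s(B)$. The following bound is proved in Section \ref{s52}.

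\begin{proposition}\label{contour}
Assume also Condition \ref{C2}. Let $\theta$ be sufficiently small, $\ell$ sufficiently large depending on $\theta$, and $L$ sufficiently large depending on $\ell$. Then for every normalized ground state $\Psi$ and every contour,
\[
\|\mathbf 1_{\Omega(\cC,s)}\Psi\|\le(C_\ell\alpha)^{|\cC|}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
Statement (1) follows from Theorem \ref{thm1}. In the rest of the proof, probabilities and expectations refer to an arbitrary ground state $\Psi$.

\smallskip\noindent\underline{First step.}
Call a connected component $\cC$ of the bad blocks \emph{small} if it fits in a cube of at most $L'/4$ blocks per side, and \emph{large} otherwise. For small $\cC$ fix a smallest such cube $Q(\cC)$; its side is at most $|\cC|$. A large component has more than $L'/4$ blocks.

By Lemma \ref{labels}, each small component, as well as the union of all large ones, carries a function $s$ for which $\Omega(\cC,s)$ occurs. This event depends only on $\cC$ and $s|_{\partial\cC}$, and there are at most $C^{|\cC|}$ choices for the latter. There are also at most $C^p$ connected sets of $p$ blocks that contain a given block.

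Proposition \ref{contour} now shows that a given block lies in some $Q(\cC)$ with probability at most $C_\ell\alpha$. It also shows that a large component exists with probability at most
\[
\exp\Big(L'^d\sum_{p>L'/4}(C_\ell\alpha)^p\Big)-1 ,
\]
which is less than $\alpha$ for large $L$. If there is no large component, Lemma \ref{labels} says that all blocks outside the cubes $Q(\cC)$ are good and have a common sign. We call this sign $\vs_*$, and put $\vs_*=1$ when it is undefined. Each block is then good with sign $\vs_*$, with probability at least $1-C_\ell\alpha$.

On such a block, \eqref{minority} and the Cauchy--Schwarz inequality give
\[
\sum_{x\in B}|V_x-\vs_*\Delta\eta_x|\le C\theta\ell^d .
\]
On the exceptional event we use the Cauchy--Schwarz inequality and $\langle V_x^2\rangle\le C$, which follows from \eqref{a1}. This yields
\begin{equation}\label{local}
|\Lambda|^{-1}\sum_x\langle|V_x-\vs_*\Delta\eta_x|\rangle\le\ve':=C\theta+C_\ell\sqrt\alpha .
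\end{equation}
Choosing $\theta$, then $\ell$, then $\alpha$ makes $\ve'$ arbitrarily small, which proves (3).

\smallskip\noindent\underline{Second step.}
Put $O_B=|\Lambda|^{-1}\sum_x\eta_xV_x$ and $O_F=|\Lambda|^{-1}\sum_x\eta_xm_x$. By \eqref{local}, $\langle\vs_*O_B\rangle\ge\Delta-\ve'$. Since $O_B=U|\Lambda|^{-1}\sum_x\eta_xn_x$, this gives the first inequality in (2).

Let $H_0$ be $H$ with $t=g=\mu=0$, and let $\cF_0=\cF(\Delta\eta)$. By Lemma \ref{static}, $H_0\ge\cF_0$, and this remains true if $V$ is replaced by any real function of $n$. Replacing $V$ by $V-\sqrt\alpha\,\vs_*\eta$ gives
\[
\sqrt\alpha\,\vs_*\,(O_B/\lambda+O_F)\le(H_0-\cF_0)/|\Lambda|+\alpha/2\lambda .
\]
As a trial state, take the occupation numbers nearest to $\nb+\Delta\eta_x/U$ together with the corresponding Fermi sea. These numbers are nonnegative, because
\begin{equation}\label{round}
\Delta/|U|\le\lambda/|U|\le\alpha\nb|U|/\lambda\le\nb .
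\end{equation}
Thus $E\le\cF_0+C\alpha|\Lambda|$. By \eqref{a2} and Condition \ref{C2}, also $\langle H_0\rangle\le\cF_0+C\alpha|\Lambda|$. Hence $\langle\vs_*O_F\rangle\le-(\Delta-\ve')/\lambda+C\sqrt\alpha$, which gives the second inequality in (2).
\end{proof}

\section{Auxiliary estimates}\label{s4}

\subsection{Operator estimates}
For $A\subset\Lambda$ let $\cQ_A=\sum_{x\in A}(n_x-\nb)^2$, and let $K_A$ be the part of $K$ on the edges that meet $A$. Put $f_z=(n_z+1)^{-1/2}$.

\begin{lemma}\label{apriori}
As quadratic forms,
\begin{align}
U_B\cQ_A&\le C\big(\Ht+(J+\lambda)|A|\big),\label{a1}\\
K_A^2&\le CJ^2|A|\,\big(|A|+\Ht/\lambda\big),\label{a2}\\
\nb f_z^2&\le1+C\alpha\big(1+\Ht/J\big).\label{a3}
\end{align}
\end{lemma}

\begin{proof}
Let $A^+$ be $A$ together with its neighbors, so that $|A^+|\le(2d+1)|A|$. Put $N_+=\sum_{x\in A^+}n_x$. Then $\pm K_A\le2dtN_+$ and $N_+\le2\nb|A^+|+\cQ_{A^+}$.

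Delete from $H$ all terms that contain a boson operator on $A$, and let $E^A$ be the lowest energy of the remaining Hamiltonian. Placing $\lceil\nb\rceil$ bosons on each site of $A$ shows that $E\le E^A+(U_B/2+|U|)|A|$. The deleted on-site terms are at least $U_B\cQ_A/4-\lambda|A|$. Since $U_B+|U|\le J$, we obtain
\[
\tfrac14U_B\cQ_A\le\Ht+C(J+\lambda)|A|+2dt\,\cQ_{A^+}.
\]
Let $C_*$ be the best constant in \eqref{a1} for all nonempty $A$. Taking $A=\Lambda$ shows that $C_*$ is finite for fixed $L$. The last inequality then gives $C_*\le C+C(t/U_B)C_*$, and \eqref{a1} follows from $t\le\alpha U_B$.

Since $K_A$ commutes with $N_+$,
\[
K_A^2\le4d^2t^2N_+^2\le Ct^2|A|\big(\nb^2|A|+\cQ_{A^+}\big).
\]
Moreover,
\[
\frac{\nb}{n+1}=1-\frac{n+1-\nb}{\nb}+\frac{(n+1-\nb)^2}{\nb(n+1)}\le1+C\,\frac{1+(n-\nb)^2}{\nb}.
\]
Inserting \eqref{a1} and $1/U_B\le\alpha\nb/(J+\lambda)$ in these two bounds gives \eqref{a2} and \eqref{a3}.
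\end{proof}

We also need the Hamiltonian in which the interaction sees one boson fewer at the site $z$:
\[
\Ht_z=K+h(n-e_z)-E=\Ht-U_B(n_z-\nb)+U_B/2-U(m_z-1).
\]

\begin{lemma}\label{slab}
For $\delta/3\le s\le\delta$ we have $\|f_ze^{-s\Ht_z}\|^2\le C/\nb$.
\end{lemma}

\begin{proof}
We use $U_B|n_z-\nb|\le\kappa U_B(n_z-\nb)^2+U_B/4\kappa$, with $\kappa$ a small multiple of $\sqrt{U_B/(J+\lambda)}\le1$. By \eqref{a1},
\[
\Ht_z\ge\tfrac12\Ht-C\sqrt{U_B(J+\lambda)}\ge\tfrac12\Ht-C/\delta .
\]
The last step uses $\sqrt{U_B(J+\lambda)}\le\sqrt{U_BJ}+|U|\le2\sqrt\alpha J$. By \eqref{a3} it follows that $\nb f_z^2\le C(\delta\Ht_z+C)$. The spectral theorem finishes the proof.
\end{proof}

\subsection{The static energy}
The next lemma is a two-sided stability estimate for the checkerboard. The underlying concavity argument is due to Kennedy and Lieb \cite{KL}. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

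\begin{lemma}\label{static}
Let $\cF_0=\cF(\Delta\eta)$. For all $V\in\R^\Lambda$, and any choice of $\vs$ at the zeros of $V$,
\[
c\,\cD(V;\Lambda)\le\cF(V)-\cF_0\le C\,\cD(V;\Lambda).
\]
\end{lemma}

\begin{proof}
Put $D=(T^2+\Delta^2)^{1/2}$ and $Y=|T+V|-D$. By \eqref{gapL} and translation invariance, $(D^{-1})_{xx}=1/\lambda$. Since $\eta T\eta=-T$, we also have $(D^{-1}T)_{xx}=0$. Therefore
\[
\Tr YD^{-1}Y=\Tr D^{-1}(T+V)^2-2\Tr|T+V|+\Tr D=2\cF(V)+\Tr(D^{-1}T^2+D).
\]
For $V=\Delta\eta$ we have $Y=0$. Hence $\cF(V)-\cF_0=\frac12\Tr YD^{-1}Y$, which is comparable to $\|Y\|_2^2$.

The matrix $(T+V)^2-D^2=Y^2+DY+YD$ has diagonal entries $V_x^2-\Delta^2$. Its entry on an edge $xy$ is $-(V_x+V_y)$, and all other entries vanish. With $r_x=\|Ye_x\|$ this gives
\[
|V_x^2-\Delta^2|\le r_x^2+Cr_x,\qquad|V_x+V_y|\le r_xr_y+C(r_x+r_y).
\]
The first inequality implies $\big||V_x|-\Delta\big|\le Cr_x$, as one sees by treating $r_x\le1$ and $r_x>1$ separately. If $\vs_x\ne\vs_y$, then $|V_x+V_y|=|V_x|+|V_y|$. So either $|V_x|\le\Delta/2$ or $|V_x+V_y|\ge\Delta/2$, and in both cases $r_x^2+r_y^2\ge c$. Summing gives the lower bound.

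For the upper bound put $h_1=T+\Delta\eta\vs$ and $Y_1=|h_1|-D$. The absolute value is a contraction in the Hilbert--Schmidt norm on Hermitian matrices, so $\|Y-Y_1\|_2^2\le\sum_x(|V_x|-\Delta)^2$. Multiply the identity $|h_1|Y_1+Y_1D=h_1^2-D^2$ by $Y_1$ and take the trace. Since $D\ge\Delta$, we find
\[
\|Y_1\|_2^2\le\Delta^{-2}\|h_1^2-D^2\|_2^2=8\,\#\{\text{edges }xy:\vs_x\ne\vs_y\}.\qedhere
\]
\end{proof}

\section{Two-point and contour bounds}\label{s5}

\subsection{Estimates for the condensate}\label{s51}
A \emph{route} from $x$ to $y$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_R)$ with $\gamma_0=x$ and $\gamma_R=y$, whose consecutive sites are equal or adjacent. For two routes let $\cI$ be the number of \emph{encounters}, that is, of indices $0\le k<R$ with $\{\gamma_k,\gamma_{k+1}\}\cap\{\gamma'_k,\gamma'_{k+1}\}\ne\emptyset$. Lemma \ref{routes} provides a law $\mathbb P$ on routes such that two independent routes satisfy
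\begin{equation}\label{EIT}
\mathbb E\,e^{a\cI}\le1+Ca\qquad\text{for }0\le a\le c .
\end{equation}

\begin{proof}[Proof of Proposition \ref{twopoint}]
Let $\beta=M\delta$ with $M>R$, and put
\[
Z=\Tr e^{-\beta H},\qquad Z_{xy}=\Tr\big(e^{-(\beta-R\delta)H}b_y\,e^{-R\delta H}b_x^*\big).
\]
Let $\Sigma$ be the set of configurations with $n_0^+=n_0^-+e_x$, $n_R^-=n_R^++e_y$, and $n_k^+=n_k^-$ for all other $k$. Put $\nu_k=\max(n_k^+,n_k^-)$, taken at each site, and $\nu!=\prod_k\nu_k!$. By \eqref{FK},
\[
Z_{xy}=\int_\Sigma\Pi(d\omega)\,\nu!\,W(n^\omega).
\]
The same formula holds for $Z$, with $\Sigma$ replaced by the configurations with $n_k^+=n_k^-$ for all $k$.

\smallskip\noindent\underline{Adding a line.}
Draw a route $\gamma$ from $\mathbb P$. For $0\le k<R$ let $\xi_k$ be a segment in slab $k$ from $\gamma_k$ to $\gamma_{k+1}$. It is constant if these sites agree. Otherwise it has one jump, at a time uniformly distributed in the middle third of the slab.

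With respect to $\mathfrak m^{\otimes R}$, the line $\xi=(\xi_k)$ has the probability density $q(\xi)=\mathbb P(\gamma)\prod_kq_k$. Here $q_k=1$ for a constant segment and $q_k=3/(t\delta)$ for a jump. Since $t\delta\le1$, always $q_k\le3/(t\delta)$. Let $a_\xi$ be the occupation path of $\xi$.

Insert $1=\int q\,d\mathfrak m^{\otimes R}$ in the formula for $Z$ and apply \eqref{mecke}. Removing $\xi$ from a configuration in $\Sigma$ lowers $\nu_k(\gamma_k)$ by one, for each $0\le k\le R$. Hence
\[
Z=\int_\Sigma\Pi(d\omega)\,\nu!\sum_{\xi\subset\omega}\kappa_\xi\,W(n^\omega-a_\xi),\qquad\kappa_\xi=q(\xi)\prod_{k=0}^R\frac1{\nu_k(\gamma_k)} .
\]
We apply Lemma \ref{pos} for each $\omega$, and then the Cauchy--Schwarz inequality in $\omega$. The result is
\begin{equation}\label{CS}
Z^2\le Z_{xy}\,Z^{(2)},
\end{equation}
where
\[
Z^{(2)}=\int_\Sigma\Pi(d\omega)\,\nu!\sum_{\xi,\xi'\subset\omega}\kappa_\xi\kappa_{\xi'}\,e^{u(a_\xi,a_{\xi'})}\,W(n^\omega-a_\xi-a_{\xi'}).
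\]

\smallskip\noindent\underline{The second moment is a sum of traces.}
Let $S$ be the set of slabs in which $\xi$ and $\xi'$ use the same member of $\omega$, and let $\zeta$ be the occupation path of these shared segments. For fixed $S$, apply \eqref{mecke} to remove the union of $\xi$ and $\xi'$. From now on $\omega$ and $n_k^\pm$ refer to the configuration that remains, while $\nu_k$ keeps its value. The fermionic weight becomes $W(n^\omega-\zeta)$.

Consider the remaining factors at time $k\delta$. If $k>R$, then $n_k^+=n_k^-$ and the factor is $n_k^+!$. If $k\le R$ and $\gamma_k\ne\gamma_k'$, then $n_k^\pm=\nu_k-e_{\gamma_k}-e_{\gamma'_k}$, and the factor $\nu_k!/(\nu_k(\gamma_k)\nu_k(\gamma'_k))$ again equals $n_k^+!$. In these two cases put $\mathcal A_k=1$.

Suppose next that $\gamma_k=\gamma_k'=z$. Put $i=1$ if $k-1\in S$ or $k=0$, and $i=0$ otherwise. Put $o=1$ if $k\in S$ or $k=R$, and $o=0$ otherwise. Then $n_k^-=\nu_k-(2-i)e_z$ and $n_k^+=\nu_k-(2-o)e_z$, and the factor is
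\[
\frac{\nu_k!}{\nu_k(z)^2}=\sqrt{n_k^+!\,n_k^-!}\;\langle n_k^+|\mathcal A_k|n_k^-\rangle,\qquad\mathcal A_k=\big(b_z^{1-o}f_z\big)\big(f_z\,(b_z^*)^{1-i}\big).
\]
The constraint coming from $\Sigma$ holds exactly when the matrix elements of all $\mathcal A_k$ are nonzero. So \eqref{FK} applies to the integral over $\omega$.

In a slab of $S$ the density $q_k$ occurs twice, and only one copy is used to integrate over the jump time. We obtain
\begin{equation}\label{second}
Z^{(2)}=\mathbb E\sum_S\,\mathbb E_S\Big[e^{u(a_\xi,a_{\xi'})}\Big(\prod_{k\in S}q_k\Big)\Tr\big(e^{-(\beta-R\delta)H}\mathcal A_R\,\cU_{R-1}\mathcal A_{R-1}\cdots\cU_0\mathcal A_0\big)\Big].
\end{equation}
Here $\mathbb E$ averages over two independent routes, and $S$ runs over sets of slabs in which both make the same step. The expectation $\mathbb E_S$ averages over the jump times, which coincide in the slabs of $S$.

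\smallskip\noindent\underline{Estimate of the traces.}
Replace $H$ by $\Ht$ everywhere; this does not affect \eqref{CS}. For $k\notin S$ we then have $\cU_k=e^{-\delta\Ht}$, which has norm one. Also $\|b_zf_z\|=\|f_zb_z^*\|\le1$.

The remaining factors $f_z$ stand on the two sides of each $\cU_k$ with $k\in S$, and at the two ends of the product. For $k\in S$ there is $s\in[\delta/3,2\delta/3]$ such that, by Lemma \ref{slab},
\[
\|f_{\gamma_{k+1}}\cU_kf_{\gamma_k}\|=\big\|f_{\gamma_{k+1}}e^{-(\delta-s)\Ht_{\gamma_{k+1}}}e^{-s\Ht_{\gamma_k}}f_{\gamma_k}\big\|\le C/\nb .
\]
Each slab of $S$ thus contributes at most $C/(t\delta\nb)=C\sqrt\alpha$. The two factors at the ends contribute at most
\[
\big\|f_xe^{-(\beta-R\delta)\Ht/2}\big\|_2\,\big\|f_ye^{-(\beta-R\delta)\Ht/2}\big\|_2 .
\]
After division by $Z$, this tends to $\langle f_x^2\rangle^{1/2}\langle f_y^2\rangle^{1/2}$ as $M\to\infty$. By \eqref{a3}, the limit is at most $(1+C\alpha)/\nb$.

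Finally, every slab of $S$ is an encounter, and $u(a_\xi,a_{\xi'})\le u\delta\,\cI\le\sqrt\alpha\,\cI$. Summing over $S$ in \eqref{second} and using \eqref{EIT}, we find
\[
\limsup_{M\to\infty}\frac{Z^{(2)}}Z\le\frac{1+C\alpha}{\nb}\,\mathbb E\Big[e^{\sqrt\alpha\,\cI}(1+C\sqrt\alpha)^{\cI}\Big]\le\frac{1+C\sqrt\alpha}{\nb}.
\]
Since $Z_{xy}/Z\to\langle b_ye^{-R\delta\Ht}b_x^*\rangle$, the proposition follows from \eqref{CS}.
\end{proof}

\subsection{Estimates for the crystal}\label{s52}
Fix a contour $(\cC,s)$, and put $p=|\cC|$ and $\Omega=\Omega(\cC,s)$. Let $\rho(x)$ be the sup-distance from $x$ to the union of the blocks of $\cC$. On $\{\rho\ge1\}$ we regard $s$ as a function of the site; it is locally constant there.

Put $X=\{\rho\le2\ell+2\}$. Then $|X|\le C\ell^dp$, and $\Omega$ depends only on $n|_X$. Let $P_k$ project onto the configurations $n$ for which some $n^0\in\Omega$ satisfies $\sum_{x\in X}|n_x-n_x^0|\le2k$. We first show that states in the range of $P_p$ have too much energy.

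\begin{lemma}\label{surgery}
Under the assumptions of Proposition \ref{contour}, every normalized $\Phi=P_p\Phi$ with finitely many bosons satisfies
\[
\langle\Phi,\Ht\Phi\rangle\ge p-C\alpha|X|-\|K_X\Phi\| .
\]
\end{lemma}

\begin{proof}
\underline{Translation of the domains.}
On $\{\rho\ge1\}$ put $\pi(x)=x$ if $s(x)=1$, and $\pi(x)=x+e_1$ if $s(x)=-1$. This map is injective because $s$ is locally constant. Extend it to a permutation of $\Lambda$, and put
\[
T'_{xy}=T_{\pi(x)\pi(y)},\qquad\eta'_x=\eta_{\pi(x)} .
\]
Then $\eta'=s\eta$ on $\{\rho\ge1\}$. At a site with $\rho\ge2$, every edge of $T$ is an edge of $T'$. Both graphs are $2d$-regular, so they have the same edges at such a site.

Primes on $H$, $H_0$ and $\cF$ will refer to the graph of $T'$. The operator $H'$ is unitarily equivalent to $H$. It therefore suffices to construct from $\Phi$ a trial state of lower energy for $H'$.

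\smallskip\noindent\underline{The trial state.}
Let $w=\lfloor\sqrt\ell\rfloor$, and fix an integer $r$ with $\ell+1\le r\le2\ell-w$. We distinguish the core $\{\rho\le r\}$, the layer $\mathcal L_r=\{r<\rho<r+w\}$, and the exterior $\{\rho\ge r+w\}$. Given $V$, define three potentials by
\[
\begin{array}{c|ccc}
&\text{core}&\text{layer}&\text{exterior}\\\hline
V'&\Delta\eta'&V&V\\
V''&V&V&\Delta\eta'\\
V^\circ&\Delta\eta'&V&\Delta\eta'
\end{array}
\]
Put $\vartheta=\frac\pi2\min\{1,(\rho-r)_+/w\}$, $\chi=\sin\vartheta$ and $\bar\chi=\cos\vartheta$. We perform the following operations on $\Phi$.
\begin{enumerate}
\item Measure $n_x$ for all $x\in X$. This determines $V''$ and $V^\circ$.
\item In the core, replace $n_x$ by the integer nearest to $\nb+\Delta\eta'_x/U$. It is nonnegative by \eqref{round}.
\item Adjoin a second copy of the fermions, in the Slater determinant that fills the negative spectrum of $T'+V^\circ$ for both spins. Apply the second quantization of the rotation $\big(\begin{smallmatrix}\chi&\bar\chi\\-\bar\chi&\chi\end{smallmatrix}\big)$, and discard the second copy.
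\end{enumerate}
The result is a normalized mixed state. The bosonic hopping terms that do not meet $X$ keep their expectation. Those that meet $X$ now have expectation zero, because the new state is diagonal in $n|_X$. The terms with $g$ and $\mu$ change by at most $C\alpha|X|$. It remains to compare $H_0$ in the old state with $H_0'$ in the new one.

\smallskip\noindent\underline{The energy balance.}
The operators $H_0$ and $H_0'$ commute with all $n_x$, so we may condition on the entire configuration $n$. Let $G+1$ be the conditional one-body density matrix of the fermions, summed over spin, so that $-1\le G\le1$. The conditional expectation of $H_0$ is
\[
\cE(V,G)=\frac1{2\lambda}\sum_xV_x^2+\Tr(T+V)G\ \ge\ \cF(V).
\]
Define $\cE'$ in the same way with $T'$. The second copy has a matrix $G^\circ$ with $\cE'(V^\circ,G^\circ)=\cF'(V^\circ)$. It has a fixed particle number, so no cross terms arise, and the new state has the matrix
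\[
G'=\chi G\chi+\bar\chi G^\circ\bar\chi .
\]
Its energy is $\cE'(V',G')$, up to a rounding error of at most $C|U||X|\le C\alpha|X|$.

For comparison put $G''=\bar\chi G\bar\chi+\chi G^\circ\chi$, which also lies between $-1$ and $1$. Consider
\[
\cE'(V',G')+\cE(V'',G'')-\cE(V,G)-\cE'(V^\circ,G^\circ).
\]
By the table above, all terms containing a potential cancel, site by site. For the hopping terms we use $\chi T\chi=\chi T'\chi$ and
\[
(\chi T\chi+\bar\chi T\bar\chi)_{xy}=T_{xy}\cos(\vartheta_x-\vartheta_y),
\]
together with the same identity for $T'$. The expression is therefore at most
\[
I_r=Cw^{-2}\,\#\{r\le\rho\le r+w\}
\]
in absolute value. We conclude that
\begin{equation}\label{gain}
\cE(V,G)-\cE'(V',G')\ \ge\ \cF(V'')-\cF'(V^\circ)-I_r .
\end{equation}

\smallskip\noindent\underline{The gain.}
Choose $n^0\in\Omega$ with $\sum_X|n-n^0|\le2p$, and let $V^0$ and $\vs^0$ be its potential and signs. In $V''$ and $V^\circ$, replace the values of $V$ in the layer by those of $V^0$. The quadratic terms of the layer cancel in \eqref{gain}, and $\Tr|T+V|$ is $1$-Lipschitz in $V\in\ell^1$. The right side of \eqref{gain} therefore changes by at most $4|U|p\le4p$.

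Now apply the lower bound of Lemma \ref{static} to $\cF$, and the upper bound to $\cF'$. In the latter we use the signs $s\vs^0$ in the layer and $+1$ elsewhere. It follows that \eqref{gain} is at least
\begin{equation}\label{gain2}
c\,\cD(V;\{\rho\le\ell+1\})-C\,\cD(V^0;\mathcal L_r)-Cj_r-I_r-4p ,
\end{equation}
where $j_r$ counts the sites with $\rho\in\{r+1,r+w-1\}$ and $\vs_x^0\ne s(x)$.

Each site belongs to $3^d$ of the sets $\Bt$. So at least half of the blocks $B\in\cC$ satisfy $\sum_{\Bt}|n-n^0|\le4\cdot3^d$. For these blocks,
\[
\cD(V;\Bt)\ge\tfrac12\cD(V^0;\Bt)-C\ge\tfrac12\theta\ell^{d-1}-C .
\]
Since $\Bt\subset\{\rho\le\ell+1\}$, the first term of \eqref{gain2} is at least $c\theta\ell^{d-1}p-Cp$.

To treat the other terms, let $1\le\rho(x)\le2\ell-1$. Following a shortest path toward $\cC$, we find $x'$ with $1\le\rho(x')\le\ell$, $|x-x'|_\infty\le\ell-1$ and $s(x')=s(x)$. The block $B$ containing $x'$ belongs to $\partial\cC$, and $\Bt$ contains $x$ and its neighbors. This block is good for $n^0$ and has the sign $s(x)$. By \eqref{minority} and $|\partial\cC|\le3^dp$,
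\[
\sum_r\cD(V^0;\mathcal L_r)\le Cw\,\theta\ell^{d-1}p,\qquad\sum_rj_r\le C\theta^{d/(d-1)}\ell^dp,\qquad\sum_rI_r\le C\ell^dp/w .
\]
There are at least $\ell/2$ values of $r$. Hence the average of \eqref{gain2} over $r$ is at least
\[
p\,\ell^{d-1}\Big(c\theta-C\theta^{d/(d-1)}-C\theta\frac w\ell-\frac Cw\Big)-Cp .
\]
This exceeds $p$ if we first take $\theta$ small and then $\ell$ large. Averaging the trial states over $r$, we obtain
\[
E\le\langle\Phi,H\Phi\rangle-p-\langle\Phi,K_X\Phi\rangle+C\alpha|X| ,
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contour}]
Let $0\le k<p$ and suppose that $P_k\Psi\ne0$. Put $\Phi=P_k\Psi/\|P_k\Psi\|$ and $e=\langle\Phi,\Ht\Phi\rangle$. By \eqref{a2} and $J\le\alpha$,
\[
\|K_X\Phi\|\le C_\ell\alpha\,(p+e).
\]
For small $\alpha$, Lemma \ref{surgery} then gives $e\ge p/2$. Consequently $\|K_X\Phi\|\le C_\ell\alpha\,e$.

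The projection $P_k$ commutes with $H-K_X$, and $K_X$ maps the range of $P_k$ into that of $P_{k+1}$. Since $\Ht\Psi=0$,
\[
e\,\|P_k\Psi\|=-\langle\Phi,\Ht(1-P_k)\Psi\rangle=-\langle K_X\Phi,(P_{k+1}-P_k)\Psi\rangle\le C_\ell\alpha\,e\,\|P_{k+1}\Psi\| .
\]
Thus $\|P_k\Psi\|\le C_\ell\alpha\|P_{k+1}\Psi\|$. We iterate this $p$ times, starting from $P_0=\mathbf 1_\Omega$.
\end{proof}

\section{Lattice geometry}\label{s6}

The first lemma is a version with fixed end points of the unpredictable paths of \cite{BPP}. The construction with velocities on all dyadic scales follows H\"aggstr\"om and Mossel \cite{HM}. This is the only point in the proof of Theorem \ref{thm1} where $d\ge2$ is needed.

\begin{lemma}\label{routes}
For all $x,y\in\Lambda$ there is a law on routes from $x$ to $y$ that satisfies \eqref{EIT}.
\end{lemma}

\begin{proof}
Lift $x$ and $y$ to $\Z^d$ with $|x-y|_\infty\le L/2$. Let $v_{j,i}$, for $j\ge1$ and $i\ge0$, be independent and uniform on $[-1,1]^d$. Put
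\[
\Xi(s)=\sum_{j\ge1}\frac1{4j^2}\int_0^sv_{j,\lfloor\tau/2^j\rfloor}\,d\tau,\qquad\Gamma(s)=x+\frac sL(y-x)+\Xi\big(\min\{s,L-s\}\big).
\]
Each coordinate of $\Xi$ has speed at most $1/2$, so each coordinate of $\Gamma$ has speed at most one. For $s=0,\dots,L$ let $\gamma_{ds}$ be the coordinatewise integer part of $\Gamma(s)$. Between $\gamma_{ds}$ and $\gamma_{d(s+1)}$, update the $d$ coordinates one at a time. Reducing modulo $L$ gives a route.

An encounter at an index $ds\le k<d(s+1)$ forces $|\Gamma(s)-\Gamma'(s)|_\infty\le3$ on the torus. The same then holds in $\R^d$, because $|\Gamma(s)-\Gamma'(s)|_\infty\le L/2$. Hence $\cI\le2d\,\mathcal N$, where $\mathcal N$ counts the integers $s\ge0$ with $|\Xi(s)-\Xi'(s)|_\infty\le3$.

Let $\mathcal G_s$ be generated by the $v_{j,i}$ and $v'_{j,i}$ with $i2^j<s$. It determines $\Xi$ and $\Xi'$ up to time $s$. If $2^{j+1}\le s'-s<2^{j+2}$ with $j\ge1$, then $[s,s']$ contains an interval $[i2^j,(i+1)2^j]$. The variable $v_{j,i}$ is independent of $\mathcal G_s$ and of all other variables, and it contributes $2^jv_{j,i}/4j^2$ to $\Xi(s')$. Therefore
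\[
\mathbb P\big(|\Xi(s')-\Xi'(s')|_\infty\le3\,\big|\,\mathcal G_s\big)\le(12j^22^{-j})^d .
\]
For $d\ge2$, the sum of these conditional probabilities over $s'\ge s$ is at most a constant $C_0$. Ordering the times and conditioning successively gives $\mathbb E\,\mathcal N^k\le k!\,C_0^k$. This implies \eqref{EIT}.
\end{proof}

The second lemma uses the notation of Section \ref{s32}.

\begin{lemma}\label{labels}
Fix a configuration. Let $\cC$ be a small component of the bad blocks, or the union of all large components. Then there is $s$ such that $(\cC,s)$ is a contour and the configuration belongs to $\Omega(\cC,s)$. If there is no large component, all blocks outside the cubes $Q(\cC)$ are good and have the same sign.
\end{lemma}

\begin{proof}
Extend the sign $\sigma$ by $+1$ to the bad blocks. For a component $\cC$ and touching blocks $B,B'$, put $\phi_\cC(B,B')=\sigma(B)\sigma(B')$ if $B$ or $B'$ belongs to $\cC$, and $\phi_\cC(B,B')=1$ otherwise. Touching good blocks have the same sign. It follows that
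\[
\prod_\cC\phi_\cC(B,B')=\sigma(B)\sigma(B').
\]
It also follows that the product of $\phi_\cC$ around any triangle of mutually touching blocks is one.

Let $\cC$ be small, and lift $Q(\cC)$ to $\Z^d$. There, every cycle of touching blocks is a sum of triangles. Hence $\phi_\cC(B,B')=s_\cC(B)s_\cC(B')$ for some function $s_\cC=\pm1$. The complement of $Q(\cC)$ is connected, so we may take $s_\cC=1$ on it and return to the torus.

The function $s_\cC$ is locally constant outside $\cC$, and $\sigma s_\cC$ is constant on $\cC\cup\partial\cC$. So one of $\pm s_\cC$ has the required properties.

Next put $s=\sigma\prod_{\cC\text{ small}}s_\cC$. It is locally constant outside the large components. If $\cC'$ is large and $\cC$ is small, then $s_\cC$ is constant on $\cC'\cup\partial\cC'$. The constant is one, since $\cC'\not\subset Q(\cC)$. Hence $s=\sigma$ on $\partial\cC'$, as required. If there is no large component, then $s$ is constant, and it equals $\sigma$ outside the cubes $Q(\cC)$.
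\end{proof}

\end{document}
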